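\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Damped waves on hyperbolic surfaces]{Damped waves on compact hyperbolic surfaces without the fractal uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jin's theorem that, on a compact hyperbolic surface, any nontrivial damping makes the energy of waves with regular data decay exponentially. A conjugation argument reduces the theorem to observing an undamped wave of frequency $\lambda$ at the two times $0$ and $\log\lambda$. That estimate follows by compactness from Beurling's gap theorem, whose brief proof is included. Neither the fractal uncertainty principle nor an exotic symbol calculus is used.
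\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected surface of constant curvature $-1$, with Laplace--Beltrami operator $\Delta$. Fix $a\in C^\infty(M)$ with $a\geq0$ and $a\not\equiv0$. We study the equation
\begin{equation}\label{e:wave}
(\partial_t^2-\Delta+2a\partial_t)v=0,\qquad (v,\partial_tv)|_{t=0}=(v_0,v_1),
\end{equation}
and its energy
\[
E(v(t))=\frac12\int_M\big(|\partial_tv|^2+|\nabla v|^2\big)\,dx.
\]
Put $\mathcal H^s=H^{s+1}(M)\times H^s(M)$. The purpose of this paper is to reprove the following result of Jin \cite{Ji20}.

\begin{thm}\label{t:decay}
Given $s>0$, there are $C,\gamma>0$ such that every solution of \eqref{e:wave} with data in $\mathcal H^s$ satisfies
\[
E(v(t))\leq Ce^{-\gamma t}\|(v_0,v_1)\|_{\mathcal H^s}^2,\qquad t\geq0.
\]
\end{thm}

\subsection{Eigenvalue problem}
The function $e^{-it\tau}u(x)$ solves the damped wave equation exactly when $u$ is annihilated by
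\[
\mathcal P(\tau)=-\Delta-\tau^2-2ia\tau:H^2(M)\to L^2(M).
\]
Theorem \ref{t:decay} comes from a spectral gap with a resolvent bound.

\begin{thm}\label{t:gap}
For each $\kappa\in(0,1)$ there are $\beta,C>0$ such that, when $|\Im\tau|\leq\beta$ and $|\Re\tau|\geq C$, the operator $\mathcal P(\tau)$ is invertible and
\[
\|\mathcal P(\tau)^{-1}\|_{L^2\to L^2}\leq C|\tau|^{-1+\kappa}.
\]
\end{thm}

\subsection{Previous results}
Uniform exponential decay for data in $\mathcal H^0$ requires every geodesic to meet $\{a>0\}$; see Rauch--Taylor \cite{RaTa75}, Bardos--Lebeau--Rauch \cite{BLR92} and Lebeau \cite{Le96}. In negative curvature, Schenck \cite{Sc10} obtained exponential decay for regular data under a pressure condition. Jin \cite{Ji20} dispensed with that condition on hyperbolic surfaces, and Dyatlov--Jin--Nonnenmacher \cite{DJN22} did so on all Anosov surfaces.

The last two proofs follow the method of Dyatlov--Jin \cite{DyJi18}, which is surveyed in \cite{No26}. The propagator is expanded into words of logarithmic length, which are sorted and counted. In constant curvature the words are handled by the anisotropic calculus of \cite{DyZa16,DyJi18}, and Fourier integral operators bring them to a normal form. The required power saving then comes from the fractal uncertainty principle of Bourgain--Dyatlov \cite{BoDy18}. That principle rests on an induction on scales and a Beurling--Malliavin multiplier; see \cite{JiZh20,JaMi18} for variants of its unique continuation step.

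None of these tools appears below. Our argument has two steps.
\begin{enumerate}
\item An undamped wave with frequency close to $1/h$ cannot be small on $\{a>0\}$ both at time $0$ and at time $\log(1/h)$ (Theorem \ref{t:obs}). Otherwise we would obtain a nonzero distribution on $\R$ whose support and spectrum have gaps forbidden by Beurling's theorem.
\item Conjugation by an explicit weight moves a small part of the damping from time $0$ to time $\log(1/h)$, at the cost of a small power of $h$ (Corollary \ref{c:gap}).
\end{enumerate}
The second step supplies the exponential rate, so the first needs no power saving and can be proved by compactness.

Several ingredients are borrowed. Using the horocycle flow to produce gaps at all scales is an idea of \cite{DyJi18}. Conjugation by an averaged damping appears in Sj\"ostrand \cite{Sj00} and, for logarithmic times, in Anantharaman \cite{An10}. We bound the resulting nested commutators in the spirit of Araki's work on spin chains \cite{Ar69}. The lift in Section \ref{s:lift} is a version of the microlocal lift of Zelditch \cite{Ze87}, Wolpert \cite{Wo01} and Lindenstrauss \cite{Li01}. For related exact forms of Egorov's theorem see \cite{AnZe12,Ha26}, and for the microlocal view of representations see \cite{NeVe21}. Lemma \ref{l:comm} is an endpoint form of a commutator bound used by Anantharaman--Nonnenmacher \cite{AnNo07}. Lemma \ref{l:beurling} and its proof are classical. As far as we know, the two steps above are new.

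\subsection{Organization of the paper}
Section \ref{s:prelim} constructs the lift, states the observability estimate, and derives a semiclassical spectral gap from it. Section \ref{s:obs} proves the observability estimate. Section \ref{s:proofs} returns to \eqref{e:wave} and proves Theorems \ref{t:gap} and \ref{t:decay}.

\section{Preliminaries}\label{s:prelim}

Both theorems descend from the orientation cover, so we take $M$ to be orientable. Unmarked norms are $L^2$ norms or the corresponding operator norms. Throughout, $h>0$ is small, constants are independent of $h$, and
\[
L=\log(1/h).
\]

\subsection{Geodesic and horocycle flows}
Write $SM=\Gamma\backslash\PSL_2(\R)$ and $M=SM/K$, where $K$ is the rotation group. We normalize the invariant measure $dp$ so that $L^2(M)$ is the subspace of $K$-invariant functions in $L^2(SM)$. The group acts unitarily on $L^2(SM)$ by $\rho(g)F(p)=F(pg)$. The geodesic and horocycle flows are given by right multiplication by
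\[
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n^+_s=\begin{pmatrix}1&s/2\\0&1\end{pmatrix},\qquad
n^-_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},
\]
and
\begin{equation}\label{e:scale}
g_t\,n_s^\pm\,g_{-t}=n^\pm_{se^{\pm t}}.
\end{equation}
Define
\[
\tilde a(p)=\int_\R e^{-t^2}a(pg_t)\,dt,\qquad \Omega=\{\tilde a>0\}\subset SM.
\]
The set $\Omega$ is the union of the geodesics that meet $\{a>0\}$. It is open, nonempty and invariant under $g_t$.

\begin{lem}\label{l:gaps}
There are $T>1$ and $\nu>0$ with the following property. For each $p\in SM$, each sign $\pm$ and each integer $m\geq0$, there is an open interval $I_m\subset(T^m,T^{m+1})$ of length $\nu T^m$ such that $pn_s^\pm\in\Omega$ for all $s\in I_m$.
\end{lem}

\begin{proof}
By Hedlund's theorem \cite{He36}, every orbit of either horocycle flow is dense in $SM$. The set of limit points of a forward orbit is nonempty, closed and invariant, so forward orbits are dense too. Hence $pn^\pm_s\in\Omega$ for some $s>1$. Since $\Omega$ is open and $SM$ is compact, this gives the case $m=0$. Apply that case to $pg_{\pm t}$ with $e^t=T^m$, and use \eqref{e:scale} and the invariance of $\Omega$.
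\end{proof}

\subsection{Operators and propagation}
Set
\[
\Lambda=(-\Delta-\tfrac14)_+^{1/2},\qquad U(t)=e^{-it\Lambda},\qquad P=\Lambda-h^{-1}.
\]
The operator $\Lambda$ differs by a bounded operator from $\sqrt{-\Delta}$, which is pseudodifferential of order one \cite{Se67}. Thus, for $b\in C^\infty(M)$,
\begin{equation}\label{e:calderon}
\|[\Lambda,b]\|\leq C_b,\qquad \|[U(t),b]\|\leq C_b|t|.
\end{equation}
Let $\Pi$ be the spectral projector of $h\Lambda$ for the interval $[1/2,2]$, and let $V_h$ be its finite dimensional range. Fix $\chi\in C_c^\infty((1/2,2);[0,1])$ equal to $1$ near $1$, and put
\[
\chi_h=\chi(h\Lambda),\qquad A=\chi_h\,a\,\chi_h,\qquad A(t)=U(-t)AU(t).
\]
The operators $A(t)$ are nonnegative and commute with $\Pi$. Fourier inversion and \eqref{e:calderon} give $[\chi_h,a]=\cO(h)$, so
\begin{equation}\label{e:A}
A=a\chi_h^2+\cO(h),\qquad [\chi_h^2,A(t)]=\cO(h).
\end{equation}
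Combining this with the spectral theorem, we get for $u\in H^1(M)$
\begin{equation}\label{e:cut}
\|(1-\Pi)u\|\leq2h\|Pu\|,\qquad \|(a-A)u\|\leq Ch(\|u\|+\|Pu\|).
\end{equation}

\subsection{Lifting waves to the unit tangent bundle}\label{s:lift}
For $r>0$, the principal series representation $\pi_r$ acts unitarily on $L^2(\R)$ by
\[
\pi_r\begin{pmatrix}c_{11}&c_{12}\\c_{21}&c_{22}\end{pmatrix}\psi(x)
=|c_{12}x+c_{22}|^{-1+2ir}\,\psi\Big(\frac{c_{11}x+c_{21}}{c_{12}x+c_{22}}\Big).
\]
The functions
\[
e_k^r(x)=\pi^{-1/2}(1+x^2)^{-1/2+ir}e^{2ik\arctan x},\qquad k\in\mathbb Z,
\]
form an orthonormal basis. They transform under distinct characters of $K$, and $e_0^r$ is $K$-invariant.

We use the following standard fact (\cite[Chapter 1]{GGP69}, \cite[Chapter 2]{Bu97}). Let $\phi_j$ be orthonormal functions on $M$ with $-\Delta\phi_j=(\frac14+r_j^2)\phi_j$ and $r_j>0$. Then there are linear isometries $\Phi_j:L^2(\R)\to L^2(SM)$, with mutually orthogonal ranges, such that
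\[
\rho(g)\Phi_j=\Phi_j\pi_{r_j}(g),\qquad \Phi_je_0^{r_j}=\phi_j.
\]
Take the $\phi_j$ to be a basis of $V_h$. For $\psi\in L^2(\R)$ and $u=\sum c_j\phi_j\in V_h$, define
\[
W_\psi u=\sum_jc_j\Phi_j\psi,\qquad\text{so that}\quad \|W_\psi u\|=\|\psi\|\,\|u\|.
\]
Put $D_t\psi(x)=e^{t/2}\psi(e^tx)$. Since $\pi_r(g_t)=e^{-irt}D_t$, we have the exact identity
\begin{equation}\label{e:egorov}
\rho(g_t)W_\psi=W_{D_t\psi}U(t),\qquad t\in\R.
\end{equation}

Let $\psi_0(x)=\pi^{-1/4}e^{-x^2/2}$. The next lemma says that $W_\psi u$ is distributed over $M$ like $u$ when $\psi$ is a Gaussian of width between $h$ and $1$.

\begin{lem}\label{l:local}
Let $b\in C^\infty(M;\R)$, $0\leq t\leq L$ and $\psi=D_t\psi_0$. As operators on $V_h$,
\[
\|W_\psi^*\,b\,W_\psi-\Pi b\Pi\|\leq C_b\,\eta,\qquad \eta=e^{-t}+e^{t-L}.
\]
\end{lem}

\begin{proof}
Define isometries $J_k:V_h\to L^2(SM)$ by $J_k\phi_j=\Phi_je_k^{r_j}$, and put $B_k=J_k^*bJ_k$. Then $B_0=\Pi b\Pi$. Also $J_l^*bJ_k=0$ for $l\neq k$, because $b$ is $K$-invariant. We first show that
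\begin{equation}\label{e:Bk}
\|B_{k+1}-B_k\|\leq C_bh.
\end{equation}
The geodesic vector field $X$ is skew-adjoint, and acts in $\pi_r$ as $x\partial_x+\frac12-ir$. After conjugation by $e_0^r$, in the variable $\omega=\arctan x$, it becomes $\frac12\sin(2\omega)\partial_\omega+(\frac12-ir)\cos(2\omega)$. Hence
\[
2XJ_k=J_{k+1}Z_k-J_{k-1}Z_{k-1}^*,\qquad Z_k=k+\tfrac12-i\Lambda.
\]
It follows that
\[
Y:=2J_{k+1}^*[X,b]J_k=Z_kB_k-B_{k+1}Z_k,\qquad \|Y\|\leq2\sup|Xb|.
\]
The self-adjoint matrix $\delta=B_{k+1}-B_k$ therefore satisfies $i(\Lambda\delta+\delta\Lambda)=Y-Y^*$. Test this identity on an eigenvector of $\delta$ with eigenvalue $\pm\|\delta\|$. Since $\Lambda\geq1/(2h)$ on $V_h$, we get \eqref{e:Bk}.

Now let $u=\sum c_j\phi_j$ be a unit vector. Then
\[
W_\psi u=\sum_kJ_ku_k,\qquad u_k=\sum_jc_j\langle\psi,e_k^{r_j}\rangle\phi_j,\qquad \sum_k\|u_k\|^2=1.
\]
The skew-symmetric operator $(1+x^2)\partial_x+(1-2ir)x$ multiplies $e_k^r$ by $2ik$. As $r_j\leq2/h$,
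\[
h\Big(\sum_kk^2\|u_k\|^2\Big)^{1/2}\leq C\big(h\|(1+x^2)\psi'\|+\|x\psi\|\big)\leq C\eta.
\]
By \eqref{e:Bk} and the Cauchy--Schwarz inequality,
\[
\langle bW_\psi u,W_\psi u\rangle=\sum_k\langle B_ku_k,u_k\rangle=\sum_k\langle bu_k,u_k\rangle+\cO(\eta).
\]
Finally, put $\ell(x)=\log(1+x^2)\leq|x|$. The $u_k$ are the coefficients of the $V_h$-valued function $\psi(x)U(\ell(x))u$ in the orthonormal basis $(e_k^0)$. Parseval's identity and \eqref{e:calderon} give
\[
\sum_k\langle bu_k,u_k\rangle=\int|\psi|^2\langle bU(\ell)u,U(\ell)u\rangle\,dx=\langle bu,u\rangle+\cO(\|x\psi\|),
\]
and $\|x\psi\|\leq\eta$.
\end{proof}

The lift turns $A(t)$ into a multiplication operator, up to a small error. This yields the following bound.

\begin{lem}\label{l:comm}
If $|t-s|\leq L$, then $\|[A(t),A(s)]\|\leq Ce^{(|t-s|-L)/4}$.
\end{lem}

\begin{proof}
Conjugating by $U$, we may assume that $s=-t$ and $|t|\leq L/2$. Write $W^t=W_{D_{L/2+t}\psi_0}$ and $\eta=e^{|t|-L/2}\geq h^{1/2}$. Expand the square and apply Lemma \ref{l:local} to $a$ and $a^2$. This gives, for $u,w\in V_h$,
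\[
\|aW^tu-W^tw\|^2=\|au-w\|^2+\cO(\eta)(\|u\|^2+\|w\|^2).
\]
Applying this to the pair $(\chi_h^2u,Au)$ and using \eqref{e:A}, we find $W^tA=aW^t\chi_h^2+\cO(\eta^{1/2})$. Since $\rho(g_t)W^0=W^tU(t)$ by \eqref{e:egorov}, this is equivalent to
\[
W^0A(t)=a_tW^0\chi_h^2+\cO(\eta^{1/2}),\qquad a_t(p)=a(pg_{-t}).
\]
The same holds with $-t$ in place of $t$. By \eqref{e:A}, both $W^0A(t)A(-t)$ and $W^0A(-t)A(t)$ equal $a_ta_{-t}W^0\chi_h^4+\cO(\eta^{1/2})$. The lemma follows because $W^0$ is an isometry.
\end{proof}

\subsection{Observability at two times and spectral gap}
The following estimate is proved in Section \ref{s:obs}. It involves only the undamped propagator.

\begin{thm}\label{t:obs}
There are $C,h_0>0$ such that for $0<h<h_0$ and $u\in H^1(M)$,
\[
\|u\|\leq C\big(\|Pu\|+\|au\|+\|aU(L)u\|\big).
\]
\end{thm}

We deduce a spectral gap from it. Let $\alpha=\sup a$.

\begin{cor}\label{c:gap}
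There are $\eps_0,h_1>0$ such that for $0<\eps\leq\eps_0$, $0<h<h_1$ and real $\sigma$ with $|\sigma|\leq\eps^2$,
\[
\|u\|\leq\eps^{-2}h^{-\eps\alpha}\|(iP+A+\sigma)u\|,\qquad u\in V_h.
\]
\end{cor}

\begin{proof}
All operators in this proof are matrices acting on $V_h$. Put
\[
G=\int_0^LA(t)\,dt,\qquad\text{so that}\quad 0\leq G\leq\alpha L,\quad [G,iP]=A-A(L).
\]
Write $\ad_GY=[G,Y]$. We claim that
\begin{equation}\label{e:nested}
\|\ad_G^kA(t_0)\|\leq C^kk!,\qquad k\geq1,\quad t_0\in[0,L].
\end{equation}
Let $d(t)=\min(t,L-t)$. Lemma \ref{l:comm} gives $\|[A(t),A(s)]\|\leq Ce^{-d(t)/4}$ for all $t,s\in[0,L]$. The operator in \eqref{e:nested} is the integral over $(t_1,\dots,t_k)\in[0,L]^k$ of
\[
Y=\ad_{A(t_k)}\cdots\ad_{A(t_1)}A(t_0).
\]
Fix $j\in\{1,\dots,k\}$. The expression on which $\ad_{A(t_j)}$ acts is a signed sum of $2^{j-1}$ products of $j$ factors, and each later commutator multiplies the norm by at most $2\alpha$. The Leibniz rule thus gives $\|Y\|\leq Ck(2\alpha)^{k-1}e^{-d(t_j)/4}$. Take the geometric mean of these $k$ bounds and integrate. Since $\int_0^Le^{-d(t)/(4k)}dt\leq8k$, the result is at most $Ck(2\alpha)^{k-1}(8k)^k$, which proves \eqref{e:nested}.

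By \eqref{e:nested}, we can sum the series $e^{-\eps G}Ye^{\eps G}=\sum_k(-\eps)^k\ad_G^kY/k!$ for $Y=iP$ and $Y=A$, uniformly in $h$, when $\eps$ is small. Using also $|\sigma|\leq\eps^2$, we obtain
\begin{equation}\label{e:conj}
\begin{split}
H&:=e^{-\eps G}(iP+A+\sigma)e^{\eps G}\\
&\phantom{:}=iP+(1-\eps)A+\eps A(L)-\eps[G,A]+\cO(\eps^2).
\end{split}
\end{equation}
Here $[G,A]=\cO(1)$, and both $iP$ and $[G,A]$ are skew-adjoint.

Suppose that $\|w\|=1$ and $\|Hw\|\leq\eps^2$. Taking the real part of $\langle Hw,w\rangle$ gives
\[
(1-\eps)\langle Aw,w\rangle+\eps\langle A(L)w,w\rangle\leq C\eps^2.
\]
As $0\leq A\leq\alpha$, this implies $\|Aw\|\leq C\eps$ and $\|AU(L)w\|\leq C\eps^{1/2}$. Then \eqref{e:conj} gives $\|Pw\|\leq C\eps$. By Theorem \ref{t:obs} and \eqref{e:cut}, we get $1\leq C(\eps^{1/2}+h)$, which is false for small $\eps$ and $h$.

Hence $\|Hw\|\geq\eps^2\|w\|$ for every $w\in V_h$. Take $w=e^{-\eps G}u$ and use $h^{\eps\alpha}\leq e^{-\eps G}\leq1$.
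\end{proof}

\section{Proof of the observability estimate}\label{s:obs}

We write $\hat\psi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\psi(x)\,dx$, and we fix $\theta\in C_c^\infty(\R)$ with integral one.

\subsection{Beurling's gap theorem}
We need the following special case of Beurling's theorem; see \cite[Chapter VII]{Ko88}.

\begin{lem}\label{l:beurling}
Let $T>1$ and $\nu>0$, and let $I_m\subset(T^m,T^{m+1})$, $m\geq0$, be open intervals of length $\nu T^m$. Suppose that $f\in\mathcal S'(\R)$ vanishes on every $I_m$, and that $\hat f$ vanishes on a nonempty open interval. Then $f=0$.
\end{lem}

\begin{proof}
After a modulation, $\hat f$ vanishes near $0$. The Schwartz functions $\hat\theta(\delta x)\,(f*\delta^{-1}\theta(\cdot/\delta))(x)$ converge to $\hat\theta(0)f$ as $\delta\to0$. For small $\delta$ they satisfy the hypotheses with slightly shorter intervals. So we may assume that $f$ is Schwartz and that $\hat f=0$ on $(-c,c)$.

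Write $f=f_++f_-$, where
\[
f_\pm(z)=(2\pi)^{-1/2}\int_{\pm\xi>0}e^{iz\xi}\hat f(\xi)\,d\xi,\qquad \pm\Im z\geq0.
\]
Then $|f_\pm(z)|\leq Ce^{-c|\Im z|}$. On each $I_m$ we have $f_+=-f_-$, so $f_+$ and $-f_-$ continue each other holomorphically across $I_m$. For $x$ in the middle third of $I_m$, the sub-mean value inequality on the circle $|z-x|=|I_m|/4$ gives
\[
\log|f_\pm(x)|\leq\log C-\frac{c|I_m|}{2\pi}.
\]
Since $\sum_m|I_m|^2/(1+T^{2m+2})=\infty$, we conclude that
\[
\int_\R\frac{\log|f_\pm(x)|}{1+x^2}\,dx=-\infty.
\]
A bounded holomorphic function on a half-plane, continuous up to the boundary, has this property only if it is zero \cite[Chapter III]{Ko88}. Thus $f_+=f_-=0$.
\end{proof}

\subsection{Limiting measures}
Suppose that Theorem \ref{t:obs} is false. Then there are a sequence $h\to0$ and unit vectors $u=u_h$ such that
\begin{equation}\label{e:contra}
\|Pu\|\to0,\qquad \|au\|\to0,\qquad \|aU(L)u\|\to0.
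\end{equation}
By \eqref{e:cut} we may assume that $u\in V_h$. We pass to subsequences without further comment, and write $F_\psi=W_\psi u$.

Let $\mathsf T_s\psi(x)=\psi(x+s)$ and $\mathsf M_s\psi(x)=e^{isx}\psi(x)$. For fixed $\psi\in L^2(\R)$ and $s,t\in\R$, we have in $L^2(SM)$
\begin{equation}\label{e:heis}
\begin{gathered}
\rho(n_s^-)F_\psi=F_{\mathsf T_s\psi},\qquad
\rho(n^+_{hs})F_\psi=F_{\mathsf M_s\psi}+o(1),\\
\rho(g_t)F_\psi=e^{-it/h}F_{D_t\psi}+o(1).
\end{gathered}
\end{equation}
The first relation holds because $\pi_r(n_s^-)=\mathsf T_s$. The third follows from \eqref{e:egorov} and $\|Pu\|\to0$. For the second, we may discard the components of $u$ with $|r_j-h^{-1}|>1$, whose total norm is at most $\|Pu\|$. Uniformly for $|r-h^{-1}|\leq1$,
\[
\pi_r(n^+_{hs})\psi(x)=|1+hsx/2|^{-1+2ir}\,\psi\Big(\frac{x}{1+hsx/2}\Big)\longrightarrow e^{isx}\psi(x)\quad\text{in }L^2(\R).
\]
This is clear for $\psi\in C_c^\infty$, and extends to all $\psi$ by unitarity.

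\begin{lem}\label{l:measures}
There are probability measures $\mu,\mu'$ on $SM\setminus\Omega$ such that, along a subsequence, for all $b\in C(SM)$ and $\psi\in L^2(\R)$,
\begin{align}
\int b(p)|F_\psi(p)|^2\,dp&\to\iint b(pn^-_x)\,|\psi(x)|^2\,d\mu(p)\,dx,\label{e:mu}\\
\int b(pg_{-L})|F_\psi(p)|^2\,dp&\to\iint b(pn^+_{-\xi})\,|\hat\psi(\xi)|^2\,d\mu'(p)\,d\xi.\label{e:muprime}
\end{align}
\end{lem}

\begin{proof}
Both left-hand sides are bounded by $\sup|b|\,\|\psi\|^2$. By separability we may assume that they converge, for all $b$ and $\psi$, to $\langle Q_b\psi,\psi\rangle$ and $\langle Q'_b\psi,\psi\rangle$ respectively. The operators $Q_b,Q_b'$ on $L^2(\R)$ are linear in $b$, have norm at most $\sup|b|$, are nonnegative for $b\geq0$, and equal the identity for $b=1$.

Write $b^g(p)=b(pg)$. We insert \eqref{e:heis} in the integrals and change variables in $p$. By \eqref{e:scale},
\[
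n^+_{-hs}g_{-L}=g_{-L}n^+_{-s},\qquad n^-_{-s}g_{-L}=g_{-L}n^-_{-hs}.
\]
Since $b^{n^\pm_{-hs}}\to b$ uniformly, we obtain
\begin{align*}
\mathsf M_s^*Q_b\mathsf M_s&=Q_b,&
\mathsf T_s^*Q_b\mathsf T_s&=Q_{b^{n^-_{-s}}},&
D_t^*Q_bD_t&=Q_{b^{g_{-t}}},\\
\mathsf T_s^*Q'_b\mathsf T_s&=Q'_b,&
\mathsf M_s^*Q'_b\mathsf M_s&=Q'_{b^{n^+_{-s}}},&
D_t^*Q'_bD_t&=Q'_{b^{g_{-t}}}.
\end{align*}

Consider the first row. As $Q_b$ commutes with all modulations, it is multiplication by a function $q_b\in L^\infty(\R)$. The second identity shows that the translates of $q_b$ vary continuously in $L^\infty$, so $q_b$ is continuous. Thus $\int b\,d\mu:=q_b(0)$ defines a probability measure. The second identity now reads $q_b(x)=\int b(pn_x^-)\,d\mu(p)$, which is \eqref{e:mu}. The third shows that $\mu$ is invariant under the geodesic flow.

In the same way, the second row shows that $Q_b'$ is a Fourier multiplier with a continuous symbol $q_b'$. The formula $\int b\,d\mu':=q'_b(0)$ defines an invariant probability measure satisfying \eqref{e:muprime}.

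It remains to locate these measures. For fixed $t>0$, Lemma \ref{l:local} and \eqref{e:egorov} give
\begin{align*}
\int a\,|F_{D_t\psi_0}|^2\,dp&\leq\langle au,u\rangle+C(e^{-t}+he^t),\\
\int a(pg_{-L})|F_{D_{-t}\psi_0}|^2\,dp&=\int a\,|W_{D_{L-t}\psi_0}U(L)u|^2\,dp\\
&\leq\langle aU(L)u,U(L)u\rangle+C(e^{-t}+he^t).
\end{align*}
Let $h\to0$, using \eqref{e:contra}, and then let $t\to\infty$. Both $|D_t\psi_0|^2$ and $|\widehat{D_{-t}\psi_0}|^2$ tend to the Dirac mass at $0$, so $\int a\,d\mu=\int a\,d\mu'=0$. By invariance, $\int\tilde a\,d\mu=\int\tilde a\,d\mu'=0$. Hence neither measure charges $\Omega$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:obs}}
Schwartz functions are smooth vectors for $\pi_r$, on which the Lie algebra acts by differential operators with polynomial coefficients. By Sobolev embedding on $SM$, the map $\psi\mapsto F_\psi(p)$ is therefore a tempered distribution on $\R$ for each $p$ and $h$. We shall choose $p$ so that a multiple of it has a nonzero limit which contradicts Lemma \ref{l:beurling}.

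Let $\theta_1,\theta_2,\dots$ list the functions $\theta((x-x_0)/\delta)$ with $x_0$ and $\delta>0$ rational, normalized in $L^2$. By mollification, a distribution vanishes on an open set if it annihilates every $\theta_j$ supported there. Let $\check\theta_j$ be the inverse Fourier transform of $\theta_j$, and define continuous functions
\[
b_j(p)=\min_{x\in\supp\theta_j}\tilde a(pn^-_{-x}),\qquad
b'_j(p)=\min_{\xi\in\supp\theta_j}\tilde a(pn^+_{\xi}).
\]
For $p\notin\Omega$ and $x\in\supp\theta_j$, we have $b_j(pn_x^-)=b_j'(pn^+_{-x})=0$. By Lemma \ref{l:measures} and dominated convergence, the function
\[
\mathcal E(p)=\sum_{j\geq1}2^{-j}\Big(b_j(p)|F_{\theta_j}(p)|^2+b_j'(pg_{-L})|F_{\check\theta_j}(p)|^2\Big)
\]
satisfies $\int\mathcal E\,dp\leq\delta_h$ for some positive numbers $\delta_h\to0$.

Let $\psi_0,\psi_1,\dots$ be the Hermite orthonormal basis. There is a point $p_h\in SM$ at which
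\begin{equation}\label{e:point}
\sum_{m\geq0}\frac{|F_{\psi_m}(p_h)|^2}{(1+m)^2}+\frac{\mathcal E(p_h)}{\delta_h}<3\,|F_{\psi_0}(p_h)|^2.
\end{equation}
Indeed, over $SM$ the left-hand side has integral at most $\pi^2/6+1$, and the right-hand side has integral $3$. Put
\[
f_h(\psi)=F_\psi(p_h)/F_{\psi_0}(p_h).
\]
Then $f_h(\psi_0)=1$ and $|f_h(\psi_m)|\leq2(1+m)$. Since the Hermite coefficients of a Schwartz function decay rapidly, we may assume that $f_h\to f$ in $\mathcal S'(\R)$, with $f(\psi_0)=1$. We may also assume that $p_h\to p$ and $p_hg_{-L}\to p'$ in $SM$. Letting $h\to0$ in \eqref{e:point}, we find
\[
b_j(p)|f(\theta_j)|^2=b'_j(p')|f(\check\theta_j)|^2=0\qquad\text{for all }j.
\]
Thus $f$ vanishes on $\{x:pn^-_{-x}\in\Omega\}$, and its inverse Fourier transform $\check f$ vanishes on $\{\xi:p'n^+_\xi\in\Omega\}$. By Lemma \ref{l:gaps}, the first set contains an interval and the second contains intervals $I_m$ as in Lemma \ref{l:beurling}. That lemma gives $\check f=0$, contradicting $f(\psi_0)=1$. \qed

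\section{Proof of the theorems}\label{s:proofs}

\subsection{Spectral gap and resolvent estimate}
We prove Theorem \ref{t:gap}. Choose $0<\eps\leq\eps_0$ with $\eps\alpha\leq\kappa$, and let $\beta=\eps^2$. Complex conjugation exchanges $\mathcal P(\tau)$ and $\mathcal P(-\bar\tau)$, so we may take $\tau=h^{-1}+i\sigma$ with $|\sigma|\leq\beta$. Then
\[
\tfrac h2\mathcal P(\tau)=\tfrac12(1+h\Lambda)P-i(a+\sigma)+\cO(h).
\]
Let $u\in H^2(M)$ and $N=\|u\|+\|\mathcal P(\tau)u\|$. Applying $S=2(1+h\Lambda)^{-1}$, which has norm at most $2$, we get
\[
\|Pu-iS(a+\sigma)u\|\leq ChN.
\]
In particular $\|Pu\|\leq CN$, and so $\|P(a+\sigma)u\|\leq CN$ by \eqref{e:calderon}. Since $S-1=-\frac h2SP$, we may replace $S$ by $1$ in the last display. By \eqref{e:cut} we may also replace $a$ by $A$. Thus
\[
\|(iP+A+\sigma)u\|\leq ChN,\qquad \|(1-\Pi)u\|\leq ChN.
\]
The operator $iP+A+\sigma$ commutes with $\Pi$, so Corollary \ref{c:gap} applied to $\Pi u$ gives $\|u\|\leq Ch^{1-\kappa}N$. For small $h$ this implies
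\[
\|u\|\leq Ch^{1-\kappa}\|\mathcal P(\tau)u\|.
\]
As $\mathcal P(\tau)$ is Fredholm of index zero, Theorem \ref{t:gap} follows. \qed

\subsection{From the resolvent estimate to energy decay}
This last step is standard; compare \cite{Le96,Sc10,Ji20}. Equip $(H^1(M)/\mathbb C)\times L^2(M)$ with the energy norm $\|\cdot\|_E$. On this space, \eqref{e:wave} is solved by the contraction semigroup $e^{t\mathcal B}$ with generator
\[
\mathcal B(v_0,v_1)=(v_1,\Delta v_0-2av_1),
\]
and $\mathcal B$ has compact resolvent.

There are no eigenvalues on the imaginary axis. An eigenvalue $-i\tau$ with $\tau\in\R\setminus\{0\}$ gives a nonzero $u$ with $\mathcal P(\tau)u=0$. Taking the imaginary part of $\langle\mathcal P(\tau)u,u\rangle$ shows that $au=0$. Then $u$ is a Laplace eigenfunction vanishing on an open set, which is impossible by analyticity. If $\mathcal B(v_0,v_1)=0$, then $v_1$ is constant and $\Delta v_0=2av_1$. Integration gives $v_1=0$, so $v_0$ is constant.

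For $z=-i\tau$ with $\tau$ as in Theorem \ref{t:gap}, and for $f_0$ of mean zero, the equation $(z-\mathcal B)(v_0,v_1)=(f_0,f_1)$ is solved by
\[
v_0=\mathcal P(\tau)^{-1}\big(f_1+(z+2a)f_0\big),\qquad v_1=zv_0-f_0.
\]
Thus $\|v_0\|\leq C|z|\,\|(f_0,f_1)\|_E$, and pairing the equation for $v_0$ with $v_0$ bounds $\|\nabla v_0\|$ by $C|z|^2\|(f_0,f_1)\|_E$. The spectrum is discrete, so after decreasing $\beta\in(0,1)$ we have
\[
\|(z-\mathcal B)^{-1}\|_E\leq C(1+|z|)^2\qquad\text{whenever }|\Re z|\leq\beta.
\]
For $\mathbf v\in\mathcal H^4$ and $t\geq0$, Laplace inversion gives
\[
e^{t\mathcal B}\mathbf v=\frac1{2\pi i}\int_{\Re z=\beta}\frac{e^{tz}}{(1-z)^4}\,(z-\mathcal B)^{-1}(1-\mathcal B)^4\mathbf v\,dz.
\]
Moving the contour to $\Re z=-\beta$, we obtain $\|e^{t\mathcal B}\mathbf v\|_E\leq Ce^{-\beta t}\|\mathbf v\|_{\mathcal H^4}$. Interpolation with $\|e^{t\mathcal B}\mathbf v\|_E\leq C\|\mathbf v\|_{\mathcal H^0}$ proves Theorem \ref{t:decay} for every $s>0$, with $\gamma=\frac12\beta\min(s,4)$. \qed

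\subsection{Final remarks}
Since $\|aU(L)u\|\leq\|au\|+\alpha L\|Pu\|$, Theorem \ref{t:obs} also yields the estimate
\[
\|u\|\leq C\|au\|+\frac{C\log(1/h)}{h}\|(-h^2\Delta-1)u\|
\]
of Dyatlov--Jin \cite{DyJi18}, and with it their lower bound on the mass of eigenfunctions in open sets.

The method has limitations. It uses constant curvature, so it does not recover the results of \cite{DJN22}. The compactness argument gives no explicit value of $\gamma$. Finally, on the real axis the resolvent bound of \cite{Ji20} loses only a logarithm, where Theorem \ref{t:gap} loses an arbitrarily small power. This difference has no effect on Theorem \ref{t:decay}.

\begin{thebibliography}{AnNo07}

\bibitem[An10]{An10} N. Anantharaman, \emph{Spectral deviations for the damped wave equation}, Geom. Funct. Anal. \textbf{20} (2010), 593--626.

\bibitem[AnNo07]{AnNo07} N. Anantharaman and S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier \textbf{57} (2007), 2465--2523.

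\bibitem[AnZe12]{AnZe12} N. Anantharaman and S. Zelditch, \emph{Intertwining the geodesic flow and the Schr\"odinger group on hyperbolic surfaces}, Math. Ann. \textbf{353} (2012), 1103--1156.

\bibitem[Ar69]{Ar69} H. Araki, \emph{Gibbs states of a one dimensional quantum lattice}, Comm. Math. Phys. \textbf{14} (1969), 120--157.

\bibitem[BLR92]{BLR92} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

\bibitem[BoDy18]{BoDy18} J. Bourgain and S. Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. \textbf{187} (2018), 825--867.

\bibitem[Bu97]{Bu97} D. Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem[DyJi18]{DyJi18} S. Dyatlov and L. Jin, \emph{Semiclassical measures on hyperbolic surfaces have full support}, Acta Math. \textbf{220} (2018), 297--339.

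\bibitem[DJN22]{DJN22} S. Dyatlov, L. Jin and S. Nonnenmacher, \emph{Control of eigenfunctions on surfaces of variable curvature}, J. Amer. Math. Soc. \textbf{35} (2022), 361--465.

\bibitem[DyZa16]{DyZa16} S. Dyatlov and J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem[GGP69]{GGP69} I. M. Gelfand, M. I. Graev and I. I. Pyatetskii-Shapiro, \emph{Representation theory and automorphic functions}, Saunders, 1969.

\bibitem[Ha26]{Ha26} X. Han, \emph{Schr\"odinger group along the horocycles and Egorov's theorem on compact hyperbolic surfaces}, arXiv:2611.04131.

\bibitem[He36]{He36} G. A. Hedlund, \emph{Fuchsian groups and transitive horocycles}, Duke Math. J. \textbf{2} (1936), 530--542.

\bibitem[JaMi18]{JaMi18} B. Jaye and M. Mitkovski, \emph{Quantitative uniqueness properties for $L^2$ functions with fast decaying, or sparsely supported, Fourier transform}, arXiv:1808.02149.

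\bibitem[Ji20]{Ji20} L. Jin, \emph{Damped wave equations on compact hyperbolic surfaces}, Comm. Math. Phys. \textbf{373} (2020), 771--794; arXiv:1712.02692.

\bibitem[JiZh20]{JiZh20} L. Jin and R. Zhang, \emph{Fractal uncertainty principle with explicit exponent}, Math. Ann. \textbf{376} (2020), 1031--1057.

\bibitem[Ko88]{Ko88} P. Koosis, \emph{The logarithmic integral I}, Cambridge University Press, 1988.

\bibitem[Le96]{Le96} G. Lebeau, \emph{\'Equation des ondes amorties}, in Algebraic and geometric methods in mathematical physics, Kluwer, 1996, 73--109.

\bibitem[Li01]{Li01} E. Lindenstrauss, \emph{On quantum unique ergodicity for $\Gamma\backslash\mathbb H\times\mathbb H$}, Int. Math. Res. Not. (2001), 913--933.

\bibitem[NeVe21]{NeVe21} P. D. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021), 1--209.

\bibitem[No26]{No26} S. Nonnenmacher, \emph{Quantum ergodicity and semiclassical measures: mathematical results}, arXiv:2606.12098.

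\bibitem[RaTa75]{RaTa75} J. Rauch and M. Taylor, \emph{Decay of solutions to nondissipative hyperbolic systems on compact manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 501--523.

\bibitem[Sc10]{Sc10} E. Schenck, \emph{Energy decay for the damped wave equation under a pressure condition}, Comm. Math. Phys. \textbf{300} (2010), 375--410.

\bibitem[Se67]{Se67} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem[Sj00]{Sj00} J. Sj\"ostrand, \emph{Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 573--611.

\bibitem[Wo01]{Wo01} S. A. Wolpert, \emph{Semiclassical limits for the hyperbolic plane}, Duke Math. J. \textbf{108} (2001), 449--509.

\bibitem[Ze87]{Ze87} S. Zelditch, \emph{Uniform distribution of eigenfunctions on compact hyperbolic surfaces}, Duke Math. J. \textbf{55} (1987), 919--941.

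\end{thebibliography}
\end{document}
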